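\documentclass[12pt]{iopart}
\usepackage{iopams}
\expandafter\let\csname equation*\endcsname\relax
\expandafter\let\csname endequation*\endcsname\relax
\usepackage{amsmath}
\usepackage{cite}

\newcommand{\caK}{{\mathcal K}}
\newcommand{\Keff}{{\mathcal K}_{\rm eff}}
\newcommand{\caR}{{\mathcal R}}
\newcommand{\caT}{{\mathcal T}}
\newcommand{\caF}{{\mathcal F}}
\newcommand{\kappab}{{\overline\kappa}}
\newcommand{\Mean}[1]{{\left< {#1} \right>}}
\newcommand{\mean}[1]{{\langle {#1} \rangle}}

\begin{document}

\title[Residual-time kinetic uncertainty relation]{Residual-time kinetic uncertainty relation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The kinetic uncertainty relation limits the precision of observables of a Markov jump process by the frequency of jumps. In steady states and at long times this frequency can be replaced by a smaller one, the inverse mean residual time, but the replacement fails at finite times.
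We prove that, at every time $t$ and for every initial condition, the precision of any function of the sequence of visited states is at most $\mean{1/\caR}-2/t$. Here $\caR$ is the residual time averaged along one trajectory, which is known once the instants of the jumps are known.
This follows from a sharper bound by an effective activity, which never exceeds the number of jumps and can be smaller by an arbitrary factor.
Both bounds are saturated asymptotically at long times and in large populations. After an average over the observation time, they match the best attainable precision up to universal constants in every system.
\end{abstract}

\maketitle

\paragraph*{Introduction --}
Uncertainty relations identify the resources that a stochastic system needs in order to produce a precise signal. For currents, one such resource is entropy production~\cite{bar15,gin16}. Another is the dynamical activity, or mean number of jumps~\cite{mae20}, which also constrains irreversible dynamics and observables that are not currents. Activity bounds were first found in steady states~\cite{pie16,gar17}. Di Terlizzi and Baiesi~\cite{dit19} obtained the kinetic uncertainty relation (KUR) for all times and initial conditions from the fluctuation-response inequality of Dechant and Sasa~\cite{dec20}. It has since been extended to first-passage times~\cite{hiu21}, merged with the entropic bound for currents~\cite{vo22}, and refined by removing the variance due to the initial state~\cite{asl26}.

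The activity gives the same weight to every jump, although jumps out of short-lived states say little about the passage of time. Prech {\em et al}~\cite{pre25} and Macieszczak~\cite{mac24} showed that the optimal steady-state precision at long times is the inverse of the mean residual time, which is the mean wait from a random instant to the next jump. This clock uncertainty relation (CUR) is tighter than the KUR, but it is violated at finite times and does not describe transients. Whether a similar improvement exists at finite times was left as a question in~\cite{mac24}.

A formal answer is the Cram\'er-Rao inequality for the sequence of visited states, used in~\cite{pre25} and recently extended to processes with memory by Zheng and Lu~\cite{zhe26}. That inequality is optimal by construction. Its right-hand side, however, is a Fisher information, defined through the time derivative of the probability of each possible sequence. Apart from solvable models, it has been expressed in kinetic terms only in the limits of short and long times. To our knowledge, the activity has remained the only general finite-time estimate of it by a directly measurable quantity.

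Here we bound this information from above and from below in terms of residual times. The upper bound is an explicit uncertainty relation, valid at all times and for all initial conditions, which implies both the KUR and the CUR for observables of the sequence. The lower bound shows that, on average over the observation time, it can be improved at most by universal constants. The KUR has no such property.

\paragraph*{Formula --}
Consider a Markov jump process on a finite or countable set of states, with constant rates $k_{ij}$ and bounded escape rates $\lambda_i=\sum_j k_{ij}\le\lambda_+$. The initial distribution $\rho$ is arbitrary, and irreversible transitions and absorbing states are allowed. A trajectory in $[0,t]$ with $\caK$ jumps consists of a sequence of states $\gamma=(i_0,\ldots,i_\caK)$ and of sojourn times $\tau_0,\ldots,\tau_\caK$. The last sojourn is cut by the end of the observation, so that $\sum_m\tau_m=t$. We write $\mean{\cdot}_t$ for the average over trajectories and $\mean{\cdot}_\gamma$ for the average at fixed $\gamma$ and $t$.

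An observable is any function $X(\gamma)$ with finite, nonzero variance. This covers currents, counts, functions of the final state and their nonlinear combinations, hence all the examples of~\cite{dit19}.\footnote{The KUR also holds for functions of the fractions $\tau_m/t$, which require an external clock. In that larger class it cannot be improved, because $X=\caK-t_0\sum_m\lambda_{i_m}\tau_m/t$ saturates it at $t=t_0$.}
The precision of $X$ and the KUR are
\begin{equation}
\label{KUR}
g_X(t)\equiv\frac{\mean{\dot X}_t^2}{\mean{\Delta X^2}_t/t}\le\kappab(t)\equiv\frac{\mean{\caK}_t}{t}\,,
\end{equation}
with $\mean{\dot X}_t=d\mean{X}_t/dt$. The CUR~\cite{pre25,mac24} states that, for $t\to\infty$ in an ergodic steady state $\rho^{\rm st}$,
\begin{equation}
\label{CUR}
g_X\le 1/\caT\,,\qquad \caT=\sum_i\rho^{\rm st}_i/\lambda_i\,.
\end{equation}
If $P_t(\gamma)$ is the probability of the sequence $\gamma$, the Cram\'er-Rao inequality~\cite{pre25,zhe26} reads
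\begin{equation}
\label{CR}
t\,g_X(t)\le\caF(t)\equiv\Mean{[t\,\partial_t\ln P_t(\gamma)]^2}_t\,.
\end{equation}
Equality holds for $X=\partial_t\ln P_t(\gamma)$ with $t$ frozen at the value of interest. Thus $\caF(t)/t$ is the best precision that the system can offer at time $t$.

At each instant of a trajectory, take the time remaining until the next jump, or until $t$ if there is none. Its average over $[0,t]$ is the {\em empirical residual time}
\begin{equation}
\caR=\frac1{2t}\sum_{m=0}^{\caK}\tau_m^2\,.
\end{equation}
We use it to assign an {\em effective activity} to each sequence,
\begin{equation}
\Keff(\gamma)=\frac{t}{\mean{\caR}_\gamma}-2\,.
\end{equation}
Our main result is that $\caF(t)\le\mean{\Keff}_t$. Hence, for all observables, times and initial conditions,
\begin{equation}
\label{main}
\frac{\left(t\mean{\dot X}_t\right)^2}{\mean{\Delta X^2}_t}\le\mean{\Keff}_t\,.
\end{equation}
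The effective activity is nonnegative, since $\caR\le t/2$, and it obeys the identity
\begin{equation}
\label{deficit}
\caK-\Keff=\frac{1}{4t\mean{\caR}_\gamma}\sum_{l<m}(\lambda_{i_l}-\lambda_{i_m})^2\mean{\tau_l^2\tau_m^2}_\gamma\,.
\end{equation}
Therefore (\ref{main}) is strictly tighter than the KUR at every $t>0$, as soon as some jump that can occur connects states with different escape rates.

Jensen's inequality $1/\mean{\caR}_\gamma\le\mean{1/\caR}_\gamma$ turns (\ref{main}) into
\begin{equation}
\label{main2}
g_X(t)\le\Mean{\frac1\caR}_t-\frac2t\,.
\end{equation}
To evaluate this bound one records when the jumps occur and averages a single number over the trajectories. Neither the rates nor the identity of the states are needed. The form (\ref{main2}) can exceed $\kappab$ when the escape rates are nearly uniform, but the same data give both quantities, so one may keep the smaller.

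The refinement of~\cite{asl26} carries over to (\ref{main}) and (\ref{main2}): the variance may be replaced by the mean variance at fixed $i_0$. Indeed, one can subtract from $X$ any function of $i_0$ without changing $\mean{\dot X}_t$.

Both bounds have a converse. Let $w(t)$ be a continuously differentiable probability density of observation times on $(0,\infty)$, with finite mean and with $tw(t)\to0$ at both ends. Denote the average over $w$ by $[\,\cdot\,]_w$, and suppose that $J_w=[(tw'/w)^2]_w$ is finite. Then, for every system and initial condition,
\begin{equation}
\label{converse}
[\caF]_w\le\big[\mean{\Keff}_t\big]_w\le10\,\big([\caF]_w+J_w\big)-2\,.
\end{equation}
The right-hand inequality also holds with $t\mean{1/\caR}_t-2$ in place of $\mean{\Keff}_t$, if $10$ is replaced by $605$. We have not optimized these constants, which are independent of the number of states and of the rates. An exponential $w$ has $J_w=2$, whatever its mean. A window $w\propto\sin^2[\pi(t-t_1)/\Delta]$ on $[t_1,t_1+\Delta]$ has $J_w\le[2\pi(t_1+\Delta)/\Delta]^2$. So it is enough to average over a width of order $t/\sqrt{\caF}$, the time resolution of the system itself.

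\paragraph*{Examples --}
For a homogeneous biased random walk all escape rates are equal, and (\ref{deficit}) gives $\Keff=\caK$. The Poisson variable $X=\caK$ then saturates (\ref{main}) at all times. In particular, the constant $2$ cannot be increased, nor can the coefficient of $t/\mean{\caR}_\gamma$ be lowered.

With unequal rates, saturation occurs when the trajectories are self-averaging. Suppose that $\lambda_i\ge\lambda_->0$, and define
\begin{equation}
\Theta=\sum_{m=0}^{\caK-1}\frac1{\lambda_{i_m}}\,,\qquad A=\int_0^t\frac{ds}{\lambda_{i(s)}}\,.
\end{equation}
The observable $\Theta$ is the optimal steady-state clock of~\cite{pre25,mac24}. For any initial condition $\Theta-t$ is a martingale with variance $\mean{A}_t$, so that
\begin{equation}
\label{sandwich}
\frac{t}{\mean{A}_t}=g_\Theta(t)\le\frac{\caF(t)}{t}\le\frac{\mean{\Keff}_t}{t}\le\Mean{\frac1\caR}_t\,.
\end{equation}
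Take any limit in which $\lambda_-t\to\infty$, the ratio $\lambda_+/\lambda_-$ stays bounded, and $A/\mean{A}_t\to1$ in probability. We show in the Appendix that the ratio of the two ends of (\ref{sandwich}) then tends to one.

The first instance is a finite irreducible network at long times. There we obtain, for any initial condition,
\begin{equation}
\label{long}
\caF(t)=t/\caT+O(1)\,,\qquad\mean{\Keff}_t=t/\caT+O(1)\,.
\end{equation}
This recovers the CUR. It also reduces the error $O(t^{1/2})$ of the saddle-point estimate of $\caF$ in~\cite{pre25} to a bounded one.

The second instance is a large population at a fixed time, where the CUR does not apply. Let the escape rate be $N\nu(x)$, where $N$ is the system size, $x$ is the vector of densities, and $\nu$ is continuous and lies between two positive constants. Suppose that, for $N\to\infty$, the densities converge to a deterministic path $x(s)$~\cite{kur70}. The optimal precision and both of our bounds are then asymptotic to
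\begin{equation}
N\left(\frac1t\int_0^t\frac{ds}{\nu(x(s))}\right)^{-1}.
\end{equation}
This is the harmonic time average of the jump frequency, while the KUR gives its arithmetic time average.

An extinction process shows how large the gain can be. Let $N$ individuals die independently at rate $\mu$. The number of deaths $X=\caK$ is binomial, with mean $N(1-e^{-\mu t})$, and one finds
\begin{equation}
\label{death}
\frac{g_X(t)}{\kappab(t)}=\left[\frac{\mu t/2}{\sinh(\mu t/2)}\right]^2.
\end{equation}
At fixed $\caK$ the times of death are independent, with density $p(s)=\mu e^{-\mu s}/(1-e^{-\mu t})$ on $[0,t]$. Since $t\caR$ is the area of the set of pairs $s<s'$ with no jump between them,
\begin{equation}
t\mean{\caR}_\gamma=\int_0^t ds\int_s^t ds'\left(1-\int_s^{s'}p\right)^{\caK}.
\end{equation}
The inner integral, multiplied by $\caK$, is at most $1/p(t)$ and tends to $1/p(s)$ for $\caK\to\infty$. Hence $\caK\,t\mean{\caR}_\gamma\to4\sinh^2(\mu t/2)/\mu^2$, and $\mean{\Keff}_t/\mean{\caK}_t$ tends to the right-hand side of (\ref{death}) for $N\to\infty$. In this limit (\ref{main}) is saturated at every $t$. The KUR is too large by a factor of about $220$ at $\mu t=10$, and this factor grows exponentially with time.

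The order of inversion and averaging in (\ref{main2}) matters. Prepare a walker, with equal probabilities, on one of two disconnected rings with uniform escape rates $\lambda_a\ne\lambda_b$. The observable $X=\caK-\lambda_{i_0}t_0$ has precision $(\lambda_a+\lambda_b)/2$ at $t=t_0$, for any $t_0$. This is also the long-time limit of $\mean{1/\caR}_t$. In contrast, $1/\mean{\caR}_t$ tends to the smaller value $2\lambda_a\lambda_b/(\lambda_a+\lambda_b)$, so it is not a valid bound.

Some average over time is also needed in (\ref{converse}). Consider a timer that takes $N$ irreversible steps of rate $N$ and then stops, observed at $t=1+\delta$ with $\delta>0$. For $N\to\infty$ the probability that it is still running vanishes exponentially, and so does $\caF(t)$. Meanwhile $\sum_m\tau_m^2\to\delta^2$, so that $\mean{\Keff}_t\to2t^2/\delta^2-2$, which is large for small $\delta$. The effective activity thus retains, for a while, the memory of a precision that was available slightly earlier.

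\paragraph*{Derivation --}
We fix a sequence $\gamma$ and abbreviate $\lambda_{i_m}$ as $\lambda_m$. Integration over the sojourn times gives
\begin{equation}
P_t(\gamma)=\rho_{i_0}\Big(\prod_{m=1}^{\caK}k_{i_{m-1}i_m}\Big)f(t)\,,\qquad f=e_0*e_1*\cdots*e_\caK\,,
\end{equation}
where $e_m(s)=e^{-\lambda_ms}$ for $s\ge0$ and $*$ denotes convolution. At fixed $\gamma$, the sojourn times have a density proportional to $e^{-\sum_m\lambda_m\tau_m}$ on the simplex $\sum_m\tau_m=t$. Rescaling them by $t$ shows that $f(t)$ is $t^\caK/\caK!$ times the Laplace transform of a probability distribution on $[0,\lambda_+]$. It follows that $|tf'/f|\le\caK+\lambda_+t$, and that
\begin{equation}
Q(t)\equiv-t^2(\ln f)''(t)
\end{equation}
is analytic at $t=0$ and at most $\caK$. Moreover $Q\ge0$, because convolution preserves log-concavity~\cite{ibr56}.

The number of jumps is stochastically dominated by a Poisson variable of mean $\lambda_+t$, so it has all exponential moments. Together with the bounds above, this justifies differentiating the sums over $\gamma$ term by term. Then $\mean{f'/f}_t=0$ and $\mean{\dot X}_t=\mean{Xf'/f}_t$, from which the Cauchy-Schwarz inequality gives (\ref{CR}). Also $\mean{f''/f}_t=0$, which gives $\caF=\mean{Q}_t$. With $S=\sum_m\tau_m^2=2t\caR$, it therefore suffices to prove, for each sequence, that
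\begin{equation}
\label{key}
Q(t)+2\le\frac{2t^2}{\mean{S}_\gamma}\,.
\end{equation}

The first step is to show that $Q(t)$ is nonincreasing. We add one exponential at a time, a device also used in~\cite{zha26} to prove strict log-concavity. For $\caK=0$ we have $Q=0$. Assume the claim for $f$, let $\tilde f$ be its convolution with $e^{-\lambda s}$, and set $\tilde Q=-t^2(\ln\tilde f)''$. Define
\begin{equation}
D=t\frac{d}{dt}\,,\qquad u=\frac{\tilde f}{tf}\,,\qquad v=D\ln u\,.
\end{equation}
From $\tilde f'=f-\lambda\tilde f$ we get $D\ln(\tilde fe^{\lambda t})=1/u$. Differentiating again gives $u\tilde Q=1+v$, hence $Dv=uD\tilde Q+v(1+v)$. We now apply $-t^2d^2/dt^2=D-D^2$ to $\ln f=\ln\tilde f-\ln t-\ln u$ and find
\begin{equation}
Q=\tilde Q-1+Dv-v=\tilde Q-1+v^2+uD\tilde Q\,.
\end{equation}
One more derivative yields
\begin{equation}
DQ=D(uD\tilde Q)+\Big(\frac1u+2v\Big)uD\tilde Q+2v^2u\tilde Q\,.
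\end{equation}
With the integrating factor $u^2\tilde fe^{\lambda t}$, this becomes
\begin{equation}
D\big(u^3\tilde fe^{\lambda t}D\tilde Q\big)=u^2\tilde fe^{\lambda t}\big(DQ-2v^2u\tilde Q\big)\le0\,.
\end{equation}
The quantity differentiated on the left vanishes for $t\to0$, where $u\to1/(\caK+1)$. It is therefore nonpositive for all $t$. Thus $D\tilde Q\le0$, and the induction is complete.

The second step is a sum rule. At fixed $\gamma$, the probability that $\tau_m>x$ is
\begin{equation}
\label{G}
G_m(x)=e^{-\lambda_mx}\,\frac{f(t-x)}{f(t)}\,,\qquad0\le x<t\,.
\end{equation}
Let $h_m=-G_m'(0)=\lambda_m+f'/f\ge0$ and $\theta_m=\mean{\tau_m}_\gamma$. Integrating (\ref{G}) gives $\theta_m=(f*e_m)/f$, whose time derivative is $1-h_m\theta_m$. Consequently,
\begin{equation}
\label{sumrule}
\sum_m\theta_m=t\,,\qquad\sum_m(1-h_m\theta_m)=1\,.
\end{equation}

The third step is an inequality for a single sojourn. Choose units in which $t=1$, and write $Q=Q(1)$. If $Q=0$, then (\ref{key}) follows from $S\le1$, so we assume $Q>0$. Dropping the index $m$, we compare $G$ with
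\begin{equation}
\bar G(x)=(1-x)^Qe^{-bx}\,,\qquad b=h-Q\,.
\end{equation}
The logarithm of $\psi=G/\bar G$ vanishes at $x=0$, together with its derivative. By the first step,
\begin{equation}
(\ln\psi)''(x)=\frac{Q(1)-Q(1-x)}{(1-x)^2}\le0\,.
\end{equation}
Hence $\psi$ is nonincreasing and $0<\psi\le1$. Now introduce the increasing function
\begin{equation}
\ell(x)=(Q+2)(Q+3)\,x-2+(Q+1)h\,.
\end{equation}
Integrating $-\bar G'=[h+Qx/(1-x)]\bar G$ over $[0,1]$ gives one. Using this to eliminate $h$, we obtain
\begin{align}
Q+1-\int_0^1\ell\,\bar G\,dx
&=\int_0^1\Big[\frac{Q(Q+1)x}{1-x}+2-(Q+2)(Q+3)x\Big]\bar G\,dx\nonumber\\
&=\int_0^1e^{-bx}\,\frac{d^2}{dx^2}\big[x^2(1-x)^{Q+1}\big]dx\nonumber\\
&=b^2\int_0^1e^{-bx}x^2(1-x)^{Q+1}dx\ge0\,.
\end{align}
The two integrations by parts leave no boundary terms because $Q>0$. Let $x_0<1$ be the point where $\ell$ changes sign, or $x_0=0$ if $\ell(0)\ge0$. Then $\ell(x)\psi(x)\le\ell(x)\psi(x_0)$ for all $x$, and so
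\begin{equation}
\int_0^1\ell\,G\,dx\le\psi(x_0)\int_0^1\ell\,\bar G\,dx\le Q+1\,.
\end{equation}
Since $\int G_m\,dx=\theta_m$ and $\int xG_m\,dx=\mean{\tau_m^2}_\gamma/2$, this says that
\begin{equation}
\tfrac12(Q+2)(Q+3)\mean{\tau_m^2}_\gamma\le2\theta_m+(Q+1)(1-h_m\theta_m)\,.
\end{equation}
By (\ref{sumrule}), the right-hand sides add up to $Q+3$. This proves (\ref{key}), and with it (\ref{main}) and (\ref{main2}).

To obtain (\ref{deficit}), consider the derivative $\partial=\partial_{\tau_l}-\partial_{\tau_m}$, which is tangent to the simplex. The function $\tau_l^2\tau_m^2$ vanishes to second order at both ends of each segment in this direction. Two integrations by parts therefore give
\begin{equation}
(\lambda_l-\lambda_m)^2\mean{\tau_l^2\tau_m^2}_\gamma=\mean{\partial^2(\tau_l^2\tau_m^2)}_\gamma=\mean{2\tau_l^2+2\tau_m^2-8\tau_l\tau_m}_\gamma\,.
\end{equation}
The sum over $l<m$ equals $2(\caK+2)\mean{S}_\gamma-4t^2$. Dividing by $2\mean{S}_\gamma=4t\mean{\caR}_\gamma$ yields (\ref{deficit}).

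\paragraph*{Conclusions --}
The residual time limits precision well beyond the stationary, long-time regime in which its role was discovered~\cite{pre25,mac24}. What makes this possible is to measure it on each trajectory and to invert it before averaging. The resulting relation needs only the instants of the jumps. Its sharper form lowers the activity of the KUR~\cite{dit19} by the explicit amount (\ref{deficit}), and by (\ref{converse}) it captures the time-averaged optimal precision of every system up to universal constants.

These bounds are purely kinetic. For currents close to equilibrium, the relations involving entropy production~\cite{bar15,vo22} remain more restrictive. Our proof also relies on constant rates and on the detection of all jumps, so driven and partially observed systems call for further work. The optimal constants in the converse inequalities remain to be found.

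\section*{Appendix}

We first prove the converse inequalities and then the statements on saturation.

For a fixed sequence, let $\zeta(t)>-\min_m\lambda_m$ be the saddle point of $f$~\cite{dan54,pre25}, defined by
\begin{equation}
\sum_ma_m=t\,,\qquad a_m=\frac1{\lambda_m+\zeta}\,.
\end{equation}
Set $V=\sum_ma_m^2$ and $c=\zeta-f'/f$. Then $t^2/V\le\caK+1$, $\zeta'=-1/V$ and $1/a_m=h_m+c$. We claim that
\begin{equation}
\label{three}
c^2V\le2\,,\qquad\mean{S}_\gamma\ge\tfrac34V\,,\qquad\mean{1/S}_\gamma\le81/V\,.
\end{equation}

Log-concavity gives $G_m(x)\le e^{-h_mx}$, so the numbers $\epsilon_m=1-h_m\theta_m$ are positive. By (\ref{sumrule}) they add up to one. If $c\le0$ we would have $\theta_m<1/h_m\le a_m$ for all $m$, contradicting $\sum_m\theta_m=\sum_ma_m$. Hence $c>0$, and we may choose units in which $c=1$. Then $a_m=1/(1+h_m)\le1$ and
\begin{equation}
\theta_m\ge\theta_m(1-a_m^2)=(1-\epsilon_m)\,a_m(1+a_m)\ge a_m+a_m^2-2\epsilon_m\,.
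\end{equation}
Summing over $m$ gives $V\le2$, the first claim. In the same units, using $1-2x\le e^{-2x}$,
\begin{equation}
\mean{\tau_m-\tau_m^2}_\gamma\le\int_0^{1/2}(1-2x)e^{-h_mx}dx\le\min\Big\{\frac14,\frac{a_m}{1+a_m}\Big\}\le a_m-\frac34a_m^2\,.
\end{equation}
The last inequality uses the first entry of the minimum for $a_m\ge1/3$ and the second otherwise. Summing over $m$ gives the second claim.

For the third claim, note that the sojourn times at fixed $\gamma$ are distributed as independent exponential variables with means $a_m$, conditioned on their sum being equal to its mean $t$. Let $\phi$ be the density of this sum before conditioning. We use the known fact that a log-concave probability density with standard deviation $\sigma$ is at most $1/\sigma$ everywhere, and at least $1/(\sqrt{12}\,\sigma)$ at its mean~\cite{fra99,bob15}.

For $0<L\le\sqrt V$ define
\begin{equation}
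y_m=\min\{a_m,L\}\,,\qquad U=\sum_ma_my_m\,,\qquad W=\sum_m(L-y_m)(\tau_m-a_m)\,.
\end{equation}
We have $\sum_my_m^2\le U$. Since $y_m\ge a_mL/\sqrt V$, we also have $U\ge L\sqrt V$. On the simplex $W=U-\sum_my_m\tau_m$, so by the Cauchy-Schwarz inequality $S\le U/4$ implies $W\ge U/2$. Take $\beta=2/(5L^2)$ and $z_m=\beta(L-y_m)a_m$. These satisfy $0\le z_m\le1/10$ and $\sum_mz_m^2\le\beta^2L^2U$. Let $\phi_\beta$ be the density of a sum of independent exponentials with means $a_m/(1-z_m)$, whose variance is at least $V$. Then
\begin{equation}
\mean{e^{\beta W}}_\gamma=\frac{\phi_\beta(t)}{\phi(t)}\prod_m\frac{e^{-z_m}}{1-z_m}\le\sqrt{12}\,\exp\Big(\frac59\sum_mz_m^2\Big)\le\sqrt{12}\,e^{4U/(45L^2)}\,.
\end{equation}
By Markov's inequality, $S\le L\sqrt V/4$ has probability at most $\sqrt{12}\,e^{-U/(9L^2)}\le\sqrt{12}\,e^{-\sqrt V/(9L)}$. Thus the probability that $V/S\ge r$ is at most $\min\{1,\sqrt{12}\,e^{-r/36}\}$ for every $r>0$. Integrating over $r$ gives $\mean{V/S}_\gamma\le36(1+\ln\sqrt{12})<81$, which completes (\ref{three}).

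Now let $B=[\mean{t^2/V}_t]_w$, which is finite because $w$ has a finite mean. We have $t^2/V-Q=-t^2c'$. We integrate this by parts against $w(t)P_t(\gamma)$ and sum over $\gamma$, as in the proof of the van Trees inequality~\cite{gil95}. Boundary terms vanish because $|tc|\le\sqrt{2(\caK+1)}$ and $tw\to0$. The result is
\begin{equation}
B-[\caF]_w=\left[\Mean{tc\,\Big(2+\frac{tw'}{w}+\frac{tf'}{f}\Big)}_t\right]_w\le\sqrt{2B\,\big([\caF]_w+J_w\big)}\,.
\end{equation}
In the last step we used the Cauchy-Schwarz inequality, the first bound in (\ref{three}), and the identities $\mean{f'/f}_t=0$ and $[tw'/w]_w=-1$. Solving the quadratic inequality gives
\begin{equation}
B\le(2+\sqrt3)\,\big([\caF]_w+J_w\big)\,.
\end{equation}
By (\ref{three}), $\Keff+2\le\frac83t^2/V$ and $t\mean{1/\caR}_\gamma\le162\,t^2/V$. Since $\frac83(2+\sqrt3)<10$ and $162(2+\sqrt3)<605$, both converse inequalities follow.

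We turn to saturation, with $0<\lambda_-\le\lambda_i\le\lambda_+$. Let $\eta(s)$ be the time since the last jump, or since time zero if there was none, and let $\caK_s$ count the jumps up to $s$. Then $t\caR=\int_0^t\eta\,ds$, and $\eta(s)>x$ has probability at most $e^{-\lambda_-x}$. The quantity $\eta/\lambda_{i(s)}$ grows at rate $1/\lambda_{i(s)}$ and is reset to zero at each jump. Therefore
\begin{equation}
\label{mart}
t\caR=A-\frac{\eta(t)}{\lambda_{i(t)}}-M\,,\qquad M=\int_0^t\frac{\eta(s^-)}{\lambda_{i(s^-)}}\big(d\caK_s-\lambda_{i(s)}ds\big)\,.
\end{equation}
Here $M$ is a martingale with variance $\int_0^t\mean{\eta^2/\lambda}\,ds\le2t/\lambda_-^3$. The root mean square of $t\caR-A$ is thus at most $\sqrt2/\lambda_-^2+\sqrt{2t/\lambda_-^3}$. In the limit described after (\ref{sandwich}), this is negligible compared with $\mean{A}_t\ge t/\lambda_+$. Hence $\mean{A}_t/(t\caR)\to1$ in probability. Since $1/\caR\le2(\caK+1)/t$, this ratio is at most $2(\caK+1)/(\lambda_-t)$, which has a bounded second moment. Its mean therefore tends to one, as claimed.

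For a fixed finite irreducible network, solving the Poisson equation for the function $1/\lambda_i-\caT$ writes $A-t\caT$ as a bounded term plus a martingale with bounded jumps. With (\ref{mart}), this shows that both $\mean{A}_t$ and $t\mean{\caR}_t$ equal $t\caT+O(1)$. The Burkholder-Davis-Gundy inequality for the two martingales also gives $\mean{(\caR-\caT)^4}_t=O(t^{-2})$. We now average the identity
\begin{equation}
\frac1\caR=\frac1\caT-\frac{\caR-\caT}{\caT^2}+\frac{(\caR-\caT)^2}{\caT^2\caR}\,,
\end{equation}
estimating the last term by the Cauchy-Schwarz inequality and $1/\caR\le2(\caK+1)/t$. This yields $\mean{1/\caR}_t=1/\caT+O(1/t)$. Both ends of (\ref{sandwich}) are then $1/\caT+O(1/t)$, which proves (\ref{long}).

\end{document}
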